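\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Regularity of the fractional extremal solution]{An elementary proof of the regularity of the extremal solution for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u^*$ be the extremal solution of $(-\Delta)^su=\lambda f(u)$ in a bounded smooth domain, with zero exterior data.
Ros-Oton and Serra proved that $u^*$ is bounded if $f$ is convex and $n<4s$, or if $ff''/(f')^2$ has a limit at infinity and $n<10s$, and that $u^*\in H^s(\R^n)$ if the domain is convex.
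We give a short proof of all three statements, whose only tools are the Sobolev inequality and Plancherel's formula.

The main simplification is in the $H^s$ estimate.
We obtain it by deforming the solution in the interior of the domain only, so that neither the fractional Pohozaev identity with its boundary term nor the boundary regularity behind it is needed.
The two $L^\infty$ estimates follow from a single inequality in one real variable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Given $s\in(0,1)$ and a bounded smooth domain $\Omega\subset\R^n$, we are concerned with
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}(-\Delta)^su&=&\lambda f(u)&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega.\end{array}\right.
\end{equation}
Here $\lambda>0$, the operator $(-\Delta)^s$ has Fourier symbol $|\xi|^{2s}$, and we always assume that
\begin{equation}\label{hyp}
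f\in C^1([0,\infty)),\qquad f'\geq0,\qquad f(0)>0,\qquad \lim_{t\to+\infty}\frac{f(t)}{t}=+\infty.
\end{equation}

For the Laplacian, the regularity of the extremal solution of \eqref{pb} has a long history; see Brezis and V\'azquez \cite{BV}.
Crandall and Rabinowitz \cite{CR} treated exponential and power-like nonlinearities, and Sanch\'on \cite{S} proved boundedness for $n\leq9$ whenever $ff''/(f')^2$ has a limit at infinity.
Nedev obtained boundedness for convex $f$ and $n\leq3$ \cite{N}, and finiteness of the energy in convex domains \cite{N2,CS}.
The optimal range $n\leq9$ for convex $f$ was reached by Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}.

The results of Nedev and Sanch\'on were extended to $s\in(0,1)$ by Ros-Oton and Serra \cite{RS}.
Our purpose is to give a simpler proof of their theorem.

Larger ranges of dimensions have since been obtained under other hypotheses: by Ros-Oton \cite{R} for $f(u)=e^u$ in symmetric domains, by Sanz-Perela \cite{SP} in the ball, and by Cabr\'e and Sanz-Perela \cite{CSP} for $s=1/2$ and convex $f$.
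A recent preprint of Xiao \cite{X} gives interior estimates for convex $f$ in the optimal range of $n$ and $s$, with global bounds in convex domains.
These results do not contain the theorem of \cite{RS}, which allows nonconvex domains in its $L^\infty$ statements and nonconvex $f$ in its $H^s$ statement.
The closest work to ours is therefore \cite{RS} itself, which has the only proof of the full theorem that we know of.

We first fix the setting.
Let $X$ be the space of functions in $H^s(\R^n)$ that vanish outside $\Omega$, and write
\[(v,w)=\int_{\R^n}\int_{\R^n}\bigl(v(x)-v(y)\bigr)\bigl(w(x)-w(y)\bigr)K(x-y)\,dx\,dy,\qquad [v]^2=(v,v),\]
where $K(z)=\frac12c_{n,s}|z|^{-n-2s}$ and $c_{n,s}$ is the usual normalizing constant.
We will use Plancherel's formula
\begin{equation}\label{planch}
[v]^2=\int_{\R^n}|\xi|^{2s}|\widehat v(\xi)|^2d\xi
\end{equation}
and the subcritical Sobolev inequality
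\begin{equation}\label{sob}
\|v\|_{L^q(\Omega)}\leq C[v]\quad\textrm{for all }v\in X,\qquad\textrm{if }\ 2\leq q<\infty\ \textrm{ and }\ \frac2q>1-\frac{2s}{n};
\end{equation}
see \cite[Sections 3 and 6]{DPV}.
In particular, $(\cdot,\cdot)$ makes $X$ a Hilbert space.

\begin{defi}\label{def}
By a \emph{solution} of \eqref{pb} we mean a bounded nonnegative function $u\in X$ such that
\begin{equation}\label{weak}
(u,\varphi)=\lambda\int_\Omega f(u)\varphi\,dx\qquad\textrm{for all }\varphi\in X.
\end{equation}
\end{defi}

It is standard that these are exactly the classical solutions of \eqref{pb}, and in particular they are continuous in $\R^n$; see \cite{RS-Dir} and \cite[Section 1.1]{SP2}.
Regularity theory enters this paper only through this identification.

Let $\lambda^*\in(0,\infty)$ be the supremum of the parameters for which there is a solution.
For $0<\lambda<\lambda^*$ there is a smallest solution $u_\lambda$, which increases with $\lambda$ (this construction is recalled in Remark \ref{branch}).
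The \emph{extremal solution} is $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$.
Unless stated otherwise, $\lambda^*/2\leq\lambda<\lambda^*$ and the constants $c,C>0$ are independent of $\lambda$.

The next proposition contains the estimates for $u_\lambda$ from which we start.
They are known from \cite{RS}, and we include short proofs.
The energy of a bounded nonnegative $v\in X$ is
\[\E(v)=\frac12[v]^2-\lambda\int_\Omega F(v)\,dx,\qquad F(t)=\int_0^tf.\]

\begin{prop}\label{minimal}
The minimal solutions have the following properties.
\begin{itemize}
\item[(i)] $\|u_\lambda\|_{L^1(\Omega)}\leq C$.
\item[(ii)] $\E(u_\lambda)\leq\E(v)$ for all $v\in X$ with $0\leq v\leq u_\lambda$. In particular, $\E(u_\lambda)\leq0$.
\item[(iii)] Let $g\in C^1([0,\infty))$ be nonnegative, with $g(0)=0$, and set
\begin{equation}\label{D}
G(t)=\int_0^t(g')^2,\qquad D_g=f'g^2-fG.
\end{equation}
Then $\int_\Omega D_g(u_\lambda)\,dx\leq0$.
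\end{itemize}
\end{prop}

The result we prove is Theorem 1.3 of \cite{RS}.

\begin{thm}[Ros-Oton and Serra]\label{main}
Let $n\geq1$ and $s\in(0,1)$, let $\Omega\subset\R^n$ be a bounded smooth domain, and let $f$ satisfy \eqref{hyp}.
\begin{itemize}
\item[(i)] If $f$ is convex and $n<4s$, then $u^*\in L^\infty(\Omega)$.
\item[(ii)] If $f$ is $C^2$, the limit
\begin{equation}\label{tau}
\tau=\lim_{t\to+\infty}\frac{f(t)f''(t)}{f'(t)^2}
\end{equation}
exists, and $n<10s$, then $u^*\in L^\infty(\Omega)$.
\item[(iii)] If $\Omega$ is convex, then $u^*\in H^s(\R^n)$.
\end{itemize}
\end{thm}

For parts (i) and (ii) we keep the classical test functions $g=f^\gamma-f(0)^\gamma$, as in \cite{CR,N,S,RS} up to lower order terms, but we use them to estimate the quotient $f(u_\lambda)/(1+u_\lambda)$.
It turns out to be bounded in $L^2$ in case (i), and in $L^p$ for every $p<5$ in case (ii).
Both parts then follow at once from the next estimate.

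\begin{prop}\label{linear}
Let $p>\max\{1,\frac n{2s}\}$ and $\|W\|_{L^p(\Omega)}\leq B$.
Let $u\in X$ be bounded and nonnegative, with $(u,\varphi)=\int_\Omega W(1+u)\varphi\,dx$ for all $\varphi\in X$.
Then
\[\|u\|_{L^\infty(\Omega)}\leq1+C\|u\|_{L^1(\Omega)},\qquad C=C(n,s,p,\Omega,B).\]
\end{prop}

For $s=1$, quotients of this type were used by Villegas \cite{V} and Aghajani \cite[Proposition 2.2]{A}.
Here they let us dispense with the Kato-type inequality, the bootstrap, and the Riesz potential estimates of \cite{RS}, and with a separate discussion of $n\leq2s$.

Our main contribution concerns part (iii).
Following Nedev \cite{N2}, the proof in \cite{RS} combines $\E(u_\lambda)\leq0$ with a Pohozaev identity.
For $s<1$ this identity is the main theorem of \cite{RS-Poh}.
Its boundary term involves the trace of $u_\lambda/\delta^s$, where $\delta(x)=\dist(x,\partial\Omega)$, and is controlled through the H\"older estimate for $u/\delta^s$ of \cite{RS-Dir}.
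We keep Nedev's idea of playing the sign of the energy against a dilation, but we cut the dilation off before it reaches $\partial\Omega$.
No boundary term appears, and the errors are of lower order because $f$ is superlinear.
This gives the following criterion, in which $\Omega$ need not be convex.

\begin{prop}\label{criterion}
Assume that there are a compact set $S\subset\Omega$ and a constant $A>0$, both independent of $\lambda$, such that $u_\lambda\leq A$ outside $S$.
Then $[u_\lambda]\leq C$.
\end{prop}

It remains to check this hypothesis in convex domains.

\begin{prop}\label{boundary}
If $\Omega$ is convex, there exist $\rho>0$ and $C$, depending only on $\Omega$, such that
\[u_\lambda\leq C\|u_\lambda\|_{L^1(\Omega)}\quad\textrm{in }\{x\in\Omega:\delta(x)<\rho/2\}.\]
\end{prop}

Estimates of this kind go back to de Figueiredo, Lions, and Nussbaum \cite{FLN}.
In \cite{RS} the bound is obtained for all positive solutions, by moving planes and a maximum principle in small domains.
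For the minimal solution a fixed plane is enough, since the reflection inequality is preserved by the iteration that produces $u_\lambda$.

Section \ref{sec-min} contains the proof of Proposition \ref{minimal}, and Section \ref{sec-bdd} that of Theorem \ref{main} (i)-(ii).
Proposition \ref{boundary} is proved in Section \ref{sec-bdry}.
Section \ref{sec-Hs} is devoted to Proposition \ref{criterion} and Theorem \ref{main} (iii), and Section \ref{sec-lin} to Proposition \ref{linear}.

\section{Properties of the minimal solutions}\label{sec-min}

This section proves Proposition \ref{minimal}.
We will often use that, if $\theta:\R\to\R$ is nondecreasing and $1$-Lipschitz with $\theta(0)=0$, then
\begin{equation}\label{trunc}
\theta(v)\in X\quad\textrm{and}\quad[\theta(v)]^2\leq(v,\theta(v))\qquad\textrm{for all }v\in X.
\end{equation}
Indeed, $(\theta(a)-\theta(b))^2\leq(a-b)(\theta(a)-\theta(b))\leq(a-b)^2$ for all $a,b\in\R$.

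For bounded $v\geq0$, let $Tv\in X$ be given by the Riesz representation theorem through
\[(Tv,\varphi)=\lambda\int_\Omega f(v)\varphi\,dx\qquad\textrm{for all }\varphi\in X.\]
The map $T$ preserves order: if $v_1\leq v_2$ and $w=Tv_1-Tv_2$, then $[w^+]^2\leq(w,w^+)\leq0$.
In the same way $Tv\geq0$.
Since $Tu_\lambda=u_\lambda$, it follows that $T$ maps the set
\[I=\{v\in X:0\leq v\leq u_\lambda\}\]
into itself.
Moreover, if $v_k\to v$ a.e.\ and boundedly, then $f(v_k)\to f(v)$ in $L^2(\Omega)$, and hence $Tv_k\to Tv$ in $X$.
Thus the iterates $T^k0$ increase to a solution lying below $u_\lambda$, which must be $u_\lambda$ by minimality.
As $T^k0\leq T^kv\leq u_\lambda$ for $v\in I$, we conclude that
\begin{equation}\label{iter}
T^kv\longrightarrow u_\lambda\quad\textrm{a.e.\ and in }X,\qquad\textrm{for every }v\in I.
\end{equation}

\begin{proof}[Proof of Proposition \ref{minimal}]
Write $u=u_\lambda$.

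(i) Fix $\varphi\in C^\infty_c(\Omega)$ with $\varphi\geq0$ and $\varphi\not\equiv0$.
The function $(-\Delta)^s\varphi$ is continuous, and at any zero $x$ of $\varphi$ it equals $-2\int\varphi(y)K(x-y)\,dy<0$.
By compactness, there are $N,c>0$ such that $N\varphi-(-\Delta)^s\varphi\geq c$ in $\overline\Omega$.
Multiplying by $u$ and using \eqref{weak}, we get
\begin{equation}\label{L1}
c\int_\Omega u\,dx\leq\int_\Omega\bigl(Nu-\lambda f(u)\bigr)\varphi\,dx.
\end{equation}
The right hand side is at most $C$, because $f$ is superlinear and $\lambda\geq\lambda^*/2$.

(ii) Let $v\in I$ and $w=Tv$.
Since $F$ is convex,
\[\E(v)-\E(w)=\frac12[v-w]^2+\lambda\int_\Omega\bigl\{F(w)-F(v)-f(v)(w-v)\bigr\}dx\geq0.\]
(This is the usual descent property for a difference of convex functionals.)
Hence, by \eqref{iter}, $\E(u)=\lim_k\E(T^kv)\leq\E(v)$.

(iii) Let $\eta=g(u)$.
As $g$ is Lipschitz on the range of $u$ and $g(0)=0$, we have $u-\epsilon\eta\in I$ for small $\epsilon>0$.
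By (ii) and \eqref{weak},
\[0\leq\E(u-\epsilon\eta)-\E(u)=\frac{\epsilon^2}{2}\left([\eta]^2-\lambda\int_\Omega f'(u)\eta^2dx\right)+o(\epsilon^2).\]
Next, as observed in \cite{RS}, the Cauchy-Schwarz inequality applied to $\int_b^ag'$ gives $(g(a)-g(b))^2\leq(a-b)(G(a)-G(b))$.
Therefore
\[\lambda\int_\Omega f'(u)g(u)^2dx\leq[g(u)]^2\leq(u,G(u))=\lambda\int_\Omega f(u)G(u)\,dx.\qedhere\]
\end{proof}

\begin{rem}\label{branch}
The standard construction of the minimal branch uses the same iteration.
If $\overline u\geq0$ is bounded and $T\overline u\leq\overline u$, then $T^k0$ increases to a solution which lies below every such $\overline u$, and so below every solution.
For small $\lambda$ one can take as $\overline u$ the bounded function in $X$ with $(-\Delta)^s\overline u=1$ in $\Omega$, whence $\lambda^*>0$.
For $\lambda<\lambda^*$ one can take a solution with a larger parameter, which gives the existence and monotonicity of $u_\lambda$.
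Finally, \eqref{L1} holds for every solution and every $\lambda$, and it is impossible once $\lambda f(t)\geq Nt$ for all $t\geq0$.
Thus $\lambda^*<\infty$.
\end{rem}

\section{Boundedness in low dimensions}\label{sec-bdd}

Here we prove parts (i) and (ii) of Theorem \ref{main} together.
Their hypotheses on $f$ are used only in the following calculus lemma, in which
\[V(t)=\frac{f(t)}{1+t}.\]

\begin{lem}\label{calculus}
Assume either that $f$ is convex and $p=2$, or that $f$ is $C^2$, the limit \eqref{tau} exists, and $1<p<5$.
Then there is a nonnegative $g\in C^1([0,\infty))$, with $g(0)=0$, such that
\[V(t)^p\leq D_g(t)+t+C\qquad\textrm{for all }t\geq0.\]
\end{lem}

\begin{proof}
By continuity, it suffices to show that $V^p\leq D_g+t$ for large $t$.

\emph{Case 1: $f$ is convex.}
Take $g=f-f(0)$, and fix $a$ with $f(a)\geq2f(0)+2$.
For $t\geq a$ we have $g^2\geq f^2-2f(0)f$ and, by convexity, $G\leq G(a)+f'\cdot(f-f(a))$.
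Hence
\[D_g\geq\bigl(f(a)-2f(0)\bigr)ff'-G(a)f\geq f\cdot\bigl(2f'-G(a)\bigr).\]
Convexity also gives $f\leq f(0)+tf'$.
Thus $f'\to+\infty$, and $V\leq f'$ for large $t$.
It follows that $D_g\geq ff'\geq V^2$ for large $t$.

\emph{Case 2: the limit \eqref{tau} exists.}
In particular $f'>0$ for large $t$, and $(f/f')'\to1-\tau$.
Applying L'H\^opital's rule twice,
\[\lim_{t\to+\infty}\frac{\log t}{\log f(t)}=\lim_{t\to+\infty}\frac{f(t)}{tf'(t)}=1-\tau.\]
Since $f(t)\geq t$ for large $t$, this forces $0\leq\tau\leq1$.
It also shows that
\begin{equation}\label{V}
V=f^{\tau+o(1)}\qquad\textrm{and}\qquad V\leq2f'\quad\textrm{for large }t.
\end{equation}
In particular $f'\to+\infty$.

If $\tau=0$, then $f=t^{1+o(1)}$ and $V^p=t^{o(1)}\leq t$ for large $t$, so we take $g\equiv0$.

If $\tau>0$, take $g=f^\gamma-f(0)^\gamma$ with $\gamma=1+(p-1)\tau/4$.
From $1<p<5$ and $\tau\leq1$ we get
\begin{equation}\label{gamma}
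(\gamma-1)^2<\tau\qquad\textrm{and}\qquad(p-1)\tau<2\gamma.
\end{equation}
By L'H\^opital's rule and the first inequality in \eqref{gamma},
\[\lim_{t\to+\infty}\frac{G}{f^{2\gamma-1}f'}=\lim_{t\to+\infty}\frac{\gamma^2}{2\gamma-1+ff''/(f')^2}=\frac{\gamma^2}{2\gamma-1+\tau}<1.\]
Hence $D_g\geq cf^{2\gamma}f'$ for large $t$.
On the other hand, \eqref{V} and the second inequality in \eqref{gamma} give $V^p\leq2f^{(p-1)\tau+o(1)}f'=o(f^{2\gamma}f')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)-(ii)]
Take $p=2$ in case (i), and any $p$ with $\max\{1,\frac n{2s}\}<p<5$ in case (ii).
In both cases $p>\max\{1,\frac n{2s}\}$.
By Lemma \ref{calculus} and Proposition \ref{minimal},
\[\int_\Omega V(u_\lambda)^pdx\leq\int_\Omega D_g(u_\lambda)\,dx+\int_\Omega u_\lambda\,dx+C\leq C.\]
Proposition \ref{linear}, with $W=\lambda V(u_\lambda)$, now gives $u_\lambda\leq C$.
Hence $u^*\leq C$.
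\end{proof}

\section{Boundary estimates: reflection in a fixed plane}\label{sec-bdry}

We turn to Proposition \ref{boundary}.
The next lemma rests on the weak maximum principle for odd functions, used here in its simplest form, with no potential; compare \cite{JW} and \cite[Lemma 5.1]{RS}.

\begin{lem}\label{reflection}
Let $H$ be an open half-space, and let $\sigma$ be the reflection in $\partial H$.
If $\sigma(\Omega\cap H)\subset\Omega$, then $u_\lambda\leq u_\lambda\circ\sigma$ in $H$.
\end{lem}

\begin{proof}
Since $T^k0\to u_\lambda$ a.e.\ and $u_\lambda$ is continuous, it suffices to prove that if $v\in I$ satisfies $v\leq v\circ\sigma$ a.e.\ in $H$, then so does $Tv$.

Let $w=Tv-(Tv)\circ\sigma$, and let $\psi$ be the function which equals $w^+$ in $H$ and is odd with respect to $\sigma$.
As $w\leq0$ in $H\setminus\Omega$ and $\sigma(\Omega\cap H)\subset\Omega$, the function $\psi$ vanishes outside $\Omega$.
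For odd functions $a$ and $b$, folding the integral onto $H\times H$ gives
\[\begin{split}
(a,b)={}&2\int_H\int_H\bigl(a(x)-a(y)\bigr)\bigl(b(x)-b(y)\bigr)\bigl\{K(x-y)-K(x-\sigma y)\bigr\}dx\,dy\\
&+8\int_H\int_Ha(x)b(x)K(x-\sigma y)\,dx\,dy.
\end{split}\]
Both kernels are nonnegative, because $|x-y|\leq|x-\sigma y|$ for $x,y\in H$.
Comparing integrands as in \eqref{trunc}, we find $[\psi]^2\leq(w,\psi)\leq[w]^2<\infty$.
Hence $\psi\in X$, and
\[[\psi]^2\leq(w,\psi)=2(Tv,\psi)=2\lambda\int_{\Omega\cap H}\bigl\{f(v)-f(v\circ\sigma)\bigr\}w^+dx\leq0.\]
Thus $w\leq0$ a.e.\ in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
Being bounded and smooth, $\Omega$ is a union of open balls of some fixed radius $\rho$.
Let $Z=\{z:B_\rho(z)\subset\Omega\}$.

\emph{Step 1.} We claim that
\begin{equation}\label{closer}
|y-z|<|x-z|\ \textrm{ for all }z\in Z\qquad\Longrightarrow\qquad u_\lambda(x)\leq u_\lambda(y).
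\end{equation}
Let $H$ be the half-space of points closer to $x$ than to $y$, so that $x\in H$, $\sigma x=y$, and $Z\cap H=\emptyset$.
Any $\zeta\in\Omega\cap H$ lies in a ball $B_\rho(z)$ with $z\in Z$, and then $|\sigma\zeta-z|\leq|\zeta-z|<\rho$.
Thus $\sigma(\Omega\cap H)\subset\Omega$, and Lemma \ref{reflection} gives \eqref{closer}.

\emph{Step 2.} Let $x\in\Omega$ and $x_0\in\partial\Omega$ satisfy $|x-x_0|<\rho/2$, and let $\nu$ be the outer unit normal at $x_0$.
By convexity, every $z\in Z$ satisfies $(x_0-z)\cdot\nu\geq\rho$, and hence $(x-z)\cdot\nu\geq\rho/2$.
For $y_0=x-\frac\rho2\nu$ this gives
\[|y_0-z|^2=|x-z|^2-\rho\,(x-z)\cdot\nu+\frac{\rho^2}4\leq|x-z|^2-\frac{\rho^2}4.\]
Therefore $|y_0-z|\leq|x-z|-r$, with $r=\rho^2/(8\diam\Omega)$.
By \eqref{closer} we have $u_\lambda(x)\leq u_\lambda(y)$ for all $y\in B_r(y_0)$.
Integrating in $y$, we obtain $|B_r|\,u_\lambda(x)\leq\|u_\lambda\|_{L^1(\Omega)}$.
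\end{proof}

\section{$H^s$ regularity in convex domains}\label{sec-Hs}

We now prove Proposition \ref{criterion} and Theorem \ref{main} (iii).
The first step is that solutions are stationary under deformations with compact support in $\Omega$.

The resulting identity is a special case of a formula of Djitte, Fall, and Weth \cite[Theorem 1.1]{DFW}, and comparing the energies of a solution and of its deformation is also the approach of Ortega \cite{O}.
Both papers compute the boundary term, and rely on regularity estimates.
We need no such estimates, because a lower bound for the change of energy is enough, and that bound involves only low frequencies.

\begin{lem}\label{stationary}
Let $u$ be a solution of \eqref{pb}, let $Y\in C^\infty_c(\Omega;\R^n)$, and define the bounded function
\[a_Y(x,y)=\dv Y(x)+\dv Y(y)-(n+2s)\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}.\]
Then
\begin{equation}\label{identity}
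\frac12\int_{\R^n}\int_{\R^n}\bigl(u(x)-u(y)\bigr)^2a_Y(x,y)K(x-y)\,dx\,dy-\lambda\int_\Omega F(u)\dv Y\,dx=0.
\end{equation}
\end{lem}

\begin{proof}
For small $|\epsilon|$, the map $\Phi_\epsilon(x)=x+\epsilon Y(x)$ is a diffeomorphism of $\R^n$ preserving $\Omega$.
Let $J_\epsilon$ be its Jacobian determinant and $v_\epsilon=u\circ\Phi_\epsilon^{-1}$.
Changing variables,
\[\E(v_\epsilon)=\frac12\int_{\R^n}\int_{\R^n}\bigl(u(x)-u(y)\bigr)^2K_\epsilon(x,y)\,dx\,dy-\lambda\int_\Omega F(u)J_\epsilon\,dx,\]
where $K_\epsilon(x,y)=K(\Phi_\epsilon(x)-\Phi_\epsilon(y))J_\epsilon(x)J_\epsilon(y)$.
Since $Y$ is Lipschitz, $K_\epsilon$ and $|\partial_\epsilon K_\epsilon|$ are at most $CK(x-y)$.
Hence $v_\epsilon\in X$, and $\E(v_\epsilon)$ is differentiable in $\epsilon$.
Its derivative at $\epsilon=0$ is the left hand side of \eqref{identity}.

Let $d=v_\epsilon-u$, and let $L$ be the maximum of $\lambda f'$ on $[0,\|u\|_{L^\infty}]$.
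Using \eqref{weak} with $\varphi=d$, Taylor's formula, and \eqref{planch}, we find
\[\begin{split}
\E(v_\epsilon)-\E(u)&=\frac12[d]^2-\lambda\int_\Omega\bigl\{F(u+d)-F(u)-f(u)d\bigr\}dx\\
&\geq\frac12\int_{\R^n}\bigl(|\xi|^{2s}-L\bigr)|\widehat d(\xi)|^2d\xi\geq-\frac L2\int_{\{|\xi|^{2s}\leq L\}}|\widehat d(\xi)|^2d\xi.
\end{split}\]
Now,
\[\widehat{v_\epsilon}(\xi)=(2\pi)^{-n/2}\int_\Omega u(x)e^{-i\xi\cdot\Phi_\epsilon(x)}J_\epsilon(x)\,dx\]
is a smooth function of $(\epsilon,\xi)$, so $\widehat d=O(\epsilon)$ uniformly on bounded sets.
Thus $\E(v_\epsilon)-\E(u)\geq-C'\epsilon^2$, with $C'$ depending on $u$ but not on $\epsilon$.
As this holds for both signs of $\epsilon$, the derivative at $\epsilon=0$ vanishes.
\end{proof}

We apply the lemma to a truncated dilation.
Such vector fields are familiar from Pohozaev identities in the whole space (see for instance \cite{Am}), where the cutoff is eventually removed.
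Here it stays fixed.

\begin{proof}[Proof of Proposition \ref{criterion}]
Write $u=u_\lambda$.
Fix an open set $U$ with $S\subset U\subset\subset\Omega$, and a field $Y\in C_c^\infty(\Omega;\R^n)$ with $Y(x)=x$ in $U$.
Then $\dv Y=n$ in $U$, and $a_Y=n-2s$ in $U\times U$.
Using first $\E(u)\leq0$ and then \eqref{identity}, we obtain
\[\begin{split}
s[u]^2&\leq s[u]^2-n\E(u)=n\lambda\int_\Omega F(u)\,dx-\frac{n-2s}2[u]^2\\
&=\lambda\int_\Omega F(u)(n-\dv Y)\,dx\\
&\qquad+\frac12\int_{\R^n}\int_{\R^n}\bigl(u(x)-u(y)\bigr)^2\bigl\{a_Y-(n-2s)\bigr\}K(x-y)\,dx\,dy\\
&\leq C+C\int_{\R^n\setminus U}\int_{\R^n}\bigl(u(x)-u(y)\bigr)^2K(x-y)\,dy\,dx.
\end{split}\]
In the last line we used that $u\leq A$ outside $U$, and the symmetry in $x$ and $y$.

We split the last integral in two.
Where $y\notin S$, both $u(x)$ and $u(y)$ are at most $A$.
By \eqref{trunc} and \eqref{weak}, this part is bounded by
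\[[\min\{u,A\}]^2\leq(u,\min\{u,A\})\leq\lambda A\int_\Omega f(u)\,dx.\]
Where $y\in S$, we have $|x-y|\geq\dist(S,\R^n\setminus U)>0$.
Integrating first in $x$, this part is bounded by $C\int_S(A^2+u^2)\,dy$.
Altogether,
\[[u]^2\leq C\int_\Omega\bigl(1+u^2+f(u)\bigr)dx.\]
By \eqref{hyp}, $1+t^2+f(t)=o(tf(t))$ as $t\to+\infty$.
Since $[u]^2=\lambda\int_\Omega uf(u)\,dx$ and $\lambda\geq\lambda^*/2$, we conclude that
\[[u]^2\leq\frac{\lambda^*}4\int_\Omega uf(u)\,dx+C\leq\frac12[u]^2+C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By Propositions \ref{boundary} and \ref{minimal} (i), the hypothesis of Proposition \ref{criterion} holds with $S=\{x\in\Omega:\delta(x)\geq\rho/2\}$.
Hence $[u_\lambda]\leq C$, and also $\|u_\lambda\|_{L^2(\Omega)}\leq C$ by \eqref{sob}.
Letting $\lambda\uparrow\lambda^*$, Fatou's lemma gives $u^*\in H^s(\R^n)$.
\end{proof}

\section{An $L^\infty$ estimate for the linear problem}\label{sec-lin}

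We finish with Proposition \ref{linear}, which follows from Stampacchia's truncation method \cite{St}.

\begin{proof}[Proof of Proposition \ref{linear}]
We may assume that $M=\|u\|_{L^\infty(\Omega)}\geq1$.
By the assumption on $p$, we can choose $q$ with
\[\max\Bigl\{0,1-\frac{2s}n\Bigr\}<\frac2q<1-\frac1p.\]
Then \eqref{sob} holds, and $\beta=2-\frac1p-\frac2q>1$.

For $0\leq k<M$, let $w=(u-k)^+$, $m(k)=|\{u>k\}|$, and $h(k)=\int_\Omega w\,dx=\int_k^Mm$.
By \eqref{sob}, \eqref{trunc}, and H\"older's inequality,
\[\|w\|_{L^q}^2\leq C(u,w)\leq CM\int_\Omega|W|w\,dx\leq CM\|w\|_{L^q}\,m(k)^{1-\frac1p-\frac1q}.\]
Hence
\[0<h(k)\leq\|w\|_{L^q}\,m(k)^{1-\frac1q}\leq CM\,m(k)^\beta.\]
The function $h$ is Lipschitz, with $h'=-m$ a.e., and therefore
\[-\bigl(h^{1-1/\beta}\bigr)'\geq cM^{-1/\beta}\qquad\textrm{a.e.\ in }(0,M).\]
Integrating over $(0,M)$ we get $cM^{1-1/\beta}\leq h(0)^{1-1/\beta}$, that is, $M\leq C\|u\|_{L^1(\Omega)}$.
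\end{proof}

\end{document}
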